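# A short proof of Sun's congruences for Franel numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_n=\sum_{k=0}^n\binom nk^3$ and let $p>3$ be a prime. We give a short, self-contained proof of Z.-W. Sun's theorem on alternating sums of $f_0,\ldots,f_{p-1}$. Its three hardest parts, the congruences for
$$\sum_{k=1}^{p-1}\frac{(-1)^k}{k}f_k,\qquad \sum_{k=1}^{p-1}\frac{(-1)^k}{k^2}f_k,\qquad \sum_{k=1}^{p-1}\frac{(-1)^k}{k}f_{k-1},$$
were originally obtained by three separate arguments. Here they come from one partial fraction expansion.

*2020 Mathematics Subject Classification.* Primary 11A07, 11B65; Secondary 05A10, 05A19.

## 1. Introduction

The sums
$$f_n=\sum_{k=0}^n\binom nk^3\qquad(n=0,1,2,\ldots)\tag{1.1}$$
are named after Franel [F], who found a three-term recurrence for them in 1894. They are tied to the central binomial coefficients by Strehl's identity [St]
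$$f_n=\sum_{k=0}^n\binom nk^2\binom{2k}n\tag{1.2}$$
and by Barrucand's identity [B]
$$\sum_{k=0}^n\binom nkf_k=\sum_{k=0}^n\binom{2k}k\binom nk^2.\tag{1.3}$$

For a prime $p>3$, we write $\mathbb Z_p$ for the ring of $p$-adic integers, $(\frac p3)$ for the Legendre symbol, and $q_p(2)$ for $(2^{p-1}-1)/p$. Our purpose is to simplify the proof of the following theorem of Z.-W. Sun [S13, Theorem 1.1], whose numbering we keep.

**Theorem 1.1** (Sun). *If $p>3$ is a prime and $r\in\mathbb Z_p$, then*
$$\sum_{k=0}^{p-1}(-1)^k\binom{k+r}kf_k\equiv\sum_{k=0}^{p-1}\binom{2k}k\binom{k+r}k^2\pmod{p^2}.\tag{1.4}$$
*Among its consequences are*
$$\sum_{k=0}^{p-1}(-1)^kf_k\equiv\left(\frac p3\right)\pmod{p^2},\tag{1.5}$$
$$\sum_{k=0}^{p-1}(-1)^kkf_k\equiv-\frac23\left(\frac p3\right)\pmod{p^2},\tag{1.6}$$
$$\sum_{k=0}^{p-1}(-1)^kk^2f_k\equiv\frac{10}{27}\left(\frac p3\right)\pmod{p^2},\tag{1.7}$$
$$\sum_{k=0}^{p-1}\frac{\binom{2k}kf_k}{(-4)^k}\equiv\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{16^k}\pmod{p^2}.\tag{1.8}$$
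*Furthermore,*
$$\sum_{k=1}^{p-1}\frac{(-1)^k}kf_k\equiv0\pmod{p^2},\tag{1.9}$$
$$\sum_{k=1}^{p-1}\frac{(-1)^k}{k^2}f_k\equiv0\pmod p,\tag{1.10}$$
$$\sum_{k=1}^{p-1}\frac{(-1)^k}kf_{k-1}\equiv3q_p(2)+3p\,q_p(2)^2\pmod{p^2}.\tag{1.11}$$

*Remark* 1.1. Most of the work in [S13] goes into the last three congruences.

- For (1.9), Sun evaluates incomplete Vandermonde sums by Andersen's identity, and then applies an earlier congruence for $\binom{2k}k\binom{2(p-k)}{p-k}$.
- For (1.10), he applies a reflection argument to a double sum.
- For (1.11), he expresses the Apéry numbers $A_n$ through Franel numbers and quotes his congruence for $\sum_{n<p}(2n+1)A_n$ from [S12]. He then needs $f_{p-1}$ modulo $p^3$, which he finds from Lehmer's congruence and further quoted results on harmonic sums.

Hou and Liu [HL] and Wang and Zhong [WZ] later used Franel's recurrence to obtain telescoping identities that reduce (1.6) and (1.7) to (1.5). We know of no later proof of (1.9)–(1.11).

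We truncate the sum in (1.2) at $k=p-1$ but leave $n$ unrestricted. The resulting integers $c_n$ equal $f_n$ for $n<p$, and the others are negligible for our congruences. Up to sign, they are the residues of an explicit rational function. Its expansion at $0$ gives (1.9) and (1.10), and its value at $1$ gives (1.11). This step replaces all three arguments above. For (1.4)–(1.8) we follow Sun's ideas, recast in terms of the $c_n$. Beyond basic facts on binomial coefficients, such as Vandermonde's convolution, everything we use is proved in Section 2, including (1.2).

## 2. Proof of Theorem 1.1

Fix a prime $p>3$ and put $h=(p-1)/2$. Congruences are taken in $\mathbb Z_p$. Inversion permutes the nonzero residues modulo $p$, so
$$2\sum_{k=1}^{h}\frac1{k^2}\equiv\sum_{k=1}^{p-1}\frac1{k^2}\equiv\sum_{k=1}^{p-1}k^2=\frac{(p-1)p(2p-1)}6\equiv0\pmod p.\tag{2.1}$$

The proof rests on two exact identities for the integers
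$$c_n:=\sum_{k=0}^{p-1}\binom nk^2\binom{2k}n\qquad(0\le n\le 2p-2).$$

**Theorem 2.1.** *In $\mathbb Q(x)$ we have*
$$\sum_{n=0}^{2p-2}c_n\binom xn=\sum_{k=0}^{p-1}\binom{2k}k\binom xk^2\tag{2.2}$$
*and*
$$\sum_{n=0}^{2p-2}\frac{(-1)^nc_n}{x+n}=\sum_{k=0}^{p-1}\binom{2k}k\frac{x(x+1)\cdots(x+k-1)}{(x+k)(x+k+1)\cdots(x+2k)},\tag{2.3}$$
*where the term with $k=0$ in (2.3) is $1/x$.*

*Proof.* The product $\binom nk^2\binom{2k}n$ vanishes unless $k\le n\le2k$. In that range it equals $\binom{2k}ka(n,k)$, where
$$a(n,k)=\frac{n!}{(n-k)!^2\,(2k-n)!}.$$
So it is enough to show that, for each $k$,
$$\sum_{n=k}^{2k}a(n,k)\binom xn=\binom xk^2\qquad\text{and}\qquad\sum_{n=k}^{2k}\frac{(-1)^na(n,k)}{x+n}=\frac{x(x+1)\cdots(x+k-1)}{(x+k)\cdots(x+2k)}.$$
For a positive integer $x$, the first identity counts the ordered pairs of $k$-subsets of an $x$-set according to the size $n$ of their union. Hence it holds as a polynomial identity.

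The second is a partial fraction expansion. Its right side vanishes at infinity and has only the simple poles $x=-n$ $(k\le n\le 2k)$, with residues
$$\frac{(-1)^k\,n!/(n-k)!}{(-1)^{n-k}(n-k)!\,(2k-n)!}=(-1)^na(n,k).\qquad\square$$

*Remark* 2.1. Identity (2.2) is a truncated form of (1.3), and the first identity in the proof is equivalent to [S13, (2.2)]. Partial fractions are a classical source of binomial identities; see Chu [C] for an application connected with Apéry numbers. Liu [L] summed (1.2) against harmonic numbers to obtain other congruences modulo $p$.

**Lemma 2.1.** *We have $c_n=f_n$ for $n<p$, and $p^2\mid c_n$ for $n\ge p$. Moreover, $p^3\mid c_p$.*

*Proof.* Using $\binom nk\binom kj=\binom nj\binom{n-j}{n-k}$ and Vandermonde's convolution, each twice, we get
$$\sum_{k=0}^n\binom nk^2\binom{2k}n=\sum_{j,k=0}^n\binom nk^2\binom kj\binom k{n-j}=\sum_{j=0}^n\binom nj^2\sum_{k=0}^n\binom{n-j}{n-k}\binom j{n-k}=\sum_{j=0}^n\binom nj^3.$$
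This is (1.2). It shows that $c_n=f_n$ for $n<p$ and that $c_p=f_p-\binom{2p}p$.

If $n\ge p$, every nonzero term of $c_n$ has $n-k\le k<p$, and so $p\mid\binom nk$. Thus $p^2\mid c_n$.

Finally, $\binom pk=\frac pk\binom{p-1}{k-1}\equiv\pm\frac pk\pmod{p^2}$ for $0<k<p$. Hence, by (2.1),
$$c_p=\sum_{k=1}^{p-1}\left(\binom pk^3-\binom pk^2\right)\equiv-p^2\sum_{k=1}^{p-1}\frac1{k^2}\equiv0\pmod{p^3}.\qquad\square$$

The next two lemmas are known. They supply the constants on the right of (1.5)–(1.7) and (1.11).

**Lemma 2.2.** *We have $\sum_{k=0}^{p-1}\binom{2k}k\equiv\left(\frac p3\right)\pmod{p^2}$.*

*Proof.* For $m\ge1$ let
$$u_m=\sum_{k=0}^{m-1}\binom{2k-m}k=\sum_{k=0}^{m-1}(-1)^k\binom{m-1-k}k;$$
the terms with $k\ge m/2$ are zero. Pascal's rule gives $u_{m+1}=u_m-u_{m-1}$, so $u_1,u_2,\ldots$ repeats the block $1,1,0,-1,-1,0$. In particular $u_p=u_{2p}=(\frac p3)$.

Every $P\in\mathbb Z_p[x]$ satisfies $P(0)\equiv2P(p)-P(2p)\pmod{p^2}$. Taking $P(x)=\sum_{k=0}^{p-1}\binom{2k-x}k$, we obtain
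$$\sum_{k=0}^{p-1}\binom{2k}k\equiv2u_p-u_{2p}=\left(\frac p3\right)\pmod{p^2}.\qquad\square$$

**Lemma 2.3.** *We have $f_{p-1}\equiv1+3\cdot2^{p-1}(2^{p-1}-1)\pmod{p^3}$.*

*Proof.* For $0\le k<p$ put $b_k=(-1)^k\binom{p-1}k=\prod_{j=1}^k(1-p/j)$. Since $p^3\mid(b_k-1)^3$,
$$f_{p-1}=\sum_{k=0}^{p-1}(-1)^kb_k^3\equiv\sum_{k=0}^{p-1}(-1)^k(3b_k^2-3b_k+1)=3b_h-3\cdot2^{p-1}+1\pmod{p^3}.$$
Here $\sum_k(-1)^kb_k^2=b_h$ because both sides are the coefficient of $x^{p-1}$ in $(1-x)^{p-1}(1+x)^{p-1}$. Next,
$$\frac{b_h}{2^{p-1}}=(-1)^h\,\frac{1\cdot3\cdots(p-2)}{2\cdot4\cdots(p-1)}=\prod_{j=1}^h\left(1-\frac p{2j}\right).$$
Squaring and using (2.1), we find
$$\frac{b_h^2}{4^{p-1}}=\prod_{j=1}^h\left(1-\frac pj+\frac{p^2}{4j^2}\right)\equiv b_h+\frac{p^2}4\sum_{j=1}^h\frac1{j^2}\equiv b_h\pmod{p^3}.$$
As $p\nmid b_h$, this gives $b_h\equiv4^{p-1}\pmod{p^3}$, and the lemma follows. $\square$

*Remark* 2.2. Lemma 2.2 is due to Sun and Tauraso [ST]; see Grinberg [G] for an elementary proof in a similar spirit. Lemma 2.3 is [S13, Lemma 2.5]. It is equivalent to $f_{p-1}\equiv8^{p-1}\pmod{p^3}$, a case of a theorem of Cai and Granville [CG]. The congruence $b_h\equiv4^{p-1}\pmod{p^3}$ is Morley's [M].

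*Proof of Theorem* 1.1. Put $x=-r-1$ in (2.2). The numbers $\binom{-r-1}n=(-1)^n\binom{n+r}n$ lie in $\mathbb Z_p$ for all $n$, since $\mathbb Z$ is dense in $\mathbb Z_p$. So Lemma 2.1 gives (1.4). The case $r=-1/2$ is (1.8), because $\binom{k-1/2}k=\binom{2k}k/4^k$.

For any $Q\in\mathbb Z[x]$, summing the differences of $k^2Q(k)\binom{2k}k$ gives
$$\sum_{k=0}^{p-1}\Big[(k+1)(4k+2)Q(k+1)-k^2Q(k)\Big]\binom{2k}k=p^2Q(p)\binom{2p}p\equiv0\pmod{p^2}.$$
For $Q=1$ the bracket is $3\binom{k+1}k^2-1$, and for $Q=9x^2+12x+23$ it is $108\binom{k+2}k^2-20$. By Lemma 2.2, the right side of (1.4) for $r=0,1,2$ is therefore congruent modulo $p^2$ to
$$\left(\frac p3\right),\qquad\frac13\left(\frac p3\right),\qquad\frac5{27}\left(\frac p3\right),$$
respectively. Since $k=\binom{k+1}k-1$ and $k^2=2\binom{k+2}k-3\binom{k+1}k+1$, we obtain (1.5)–(1.7).

We turn to (2.3). For $k\ge1$, the $k$th term on its right side is $x/k^2+O(x^2)$ near $x=0$. Cancel $1/x$ from both sides and compare the coefficients of $1$ and $x$:
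$$\sum_{n=1}^{2p-2}\frac{(-1)^nc_n}n=0,\qquad\sum_{n=1}^{2p-2}\frac{(-1)^nc_n}{n^2}=-\sum_{k=1}^{p-1}\frac1{k^2}.\tag{2.4}$$
The only multiple of $p$ in the range of $n$ is $p$ itself. By Lemma 2.1, the terms with $n\ge p$ thus vanish modulo $p^2$ in the first identity and modulo $p$ in the second. Together with (2.1), this proves (1.9) and (1.10).

Lastly, put $x=1$ in (2.3), and pair the denominators $p-2j$ and $p+2j$:
$$\sum_{n=0}^{2p-2}\frac{(-1)^nc_n}{n+1}=\sum_{k=0}^{p-1}\frac1{2k+1}=\frac1p+\sum_{j=1}^h\frac{2p}{p^2-4j^2}.$$
The last sum vanishes modulo $p^2$ by (2.1). So do the terms with $n\ge p$ on the left, by Lemma 2.1, since $p<n+1<2p$ for these. The term with $n=p-1$ is $f_{p-1}/p$. Hence, by Lemma 2.3,
$$\sum_{k=1}^{p-1}\frac{(-1)^k}kf_{k-1}\equiv\frac{f_{p-1}-1}p\equiv3\cdot2^{p-1}q_p(2)=3q_p(2)+3p\,q_p(2)^2\pmod{p^2},$$
which is (1.11). $\square$

*Remark* 2.3. Keeping the term $n=p$ in the second identity of (2.4) sharpens (1.10) to
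$$\sum_{k=1}^{p-1}\frac{(-1)^k}{k^2}f_k\equiv\frac{f_p-\binom{2p}p}{p^2}-\sum_{k=1}^{p-1}\frac1{k^2}\pmod{p^2}.$$
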